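\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sine}{\operatorname{Sine}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Quantum cohomology of large Grassmannians]
{Quantum cohomology of large Grassmannians and free multiplicative convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A product of Schubert classes in the quantum cohomology of the Grassmannian $G_{k,n}$ defines a random configuration of $k$ particles on a circle with $n$ sites. We describe this configuration when $k$ and $n-k$ are both large, for any number of arbitrary Schubert classes. It concentrates at speed $k^2$ on a limit shape given by the free multiplicative convolution of measures on the unit circle. Its fluctuations are Gaussian, with an explicit covariance. When $k$ is proportional to $n$, its local patterns have the frequencies of the discrete sine process. No regularity is required from the factors. We deduce a convergence to the free unitary Brownian motion, which answers a question of Guilhot, Lecouvey and Tarrago, and the exponential growth rate of the typical Gromov--Witten invariants.
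\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the multiplication of Schubert classes in the small quantum cohomology ring of the Grassmannian $G_{k,n}$ of $k$-planes in $\mathbb C^n$. The coefficients of such a product count rational curves meeting given Schubert varieties \cite{Be}. They are also the fusion multiplicities of $SU(k)$ at level $n-k$. Once weighted by quantum dimensions, they form the law of a random set of $k$ particles on a discrete circle of size $n$. For the powers of the hyperplane class, this is the law of $k$ random walks conditioned never to meet.

Guilhot, Lecouvey and Tarrago \cite{GLT} proved that, for fixed $k$, a product of about $n^2$ small classes is described by the unitary Dyson Brownian motion. They asked what happens when $k$ grows with $n$, and expected the free unitary Brownian motion to appear. Two results have been obtained since then for $k$ proportional to $n$: the hydrodynamic limit of the symmetric nearest neighbour walk \cite{Of}, and a cutoff phenomenon \cite{BT}. Both concern walks in which a particle moves by at most one site per step, and both rest on estimates of eigenvalues. To our knowledge, no limit theorem was available for the product of two general Schubert classes, that is, for the quantum Littlewood--Richardson coefficients themselves.

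We treat here arbitrary products, with any number of factors of any size. Each Schubert class carries a probability measure on the unit circle, its transition measure. Our results can be summarized as follows.

\medskip
\textit{On a large Grassmannian, the quantum product of Schubert classes acts on transition measures as the multiplication of free unitary operators. The outcome has Gaussian fluctuations around this prediction, and it looks locally like a discrete sine process.}
\medskip

We do not use the Fourier transform. We work in the endomorphism algebra of a tensor product $X\otimes Y$ in the unitary fusion category of $SU(k)$. Winding a strand around $X$ or around $Y$ defines two unitaries, which play the role of two independent random matrices. The key observation is that conjugating by one of them, and then closing the strand, is a noncommutative Markov operator with a spectral gap and with positive curvature. This replaces concentration of measure on the unitary group. Together with an exact loop equation, it shows that the two unitaries are asymptotically free.

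Section \ref{sec:model} defines the model and states the results. Section \ref{sec:cat} introduces the two unitaries and the loop equation, and Section \ref{sec:conc} contains the concentration estimates. The limit shape and the central limit theorem are proved in Sections \ref{sec:lln} and \ref{sec:clt}. The local limit theorem and the geometric corollary are proved in Section \ref{sec:local}.

\section{The model and the main results}\label{sec:model}

\subsection{Configurations on a circle and quantum product}
Let $2\le k\le n-2$. We write $\T$ for the unit circle, $dy$ for its uniform probability measure, $\UU_n$ for the set of $n$-th roots of unity, and
\[
\rho=\frac kn,\qquad q=e^{2i\pi/n},\qquad a=e^{i\pi\rho},\qquad z=2i\sin\frac\pi n,\qquad d=\frac{\sin\pi\rho}{\sin(\pi/n)}.
\]
Thus $zd=a-a^{-1}$, and $\frac2\pi\min(k,n-k)\le d\le\min(k,n-k)$.

Let $B_{k,n}$ be the set of $k$-element subsets of $\UU_n$. The map $\lambda\mapsto I(\lambda)=\{q^{\lambda_j-j+1},\,1\le j\le k\}$ identifies the partitions contained in the $k\times(n-k)$ rectangle with $B_{k,n}$. We set $I_0=I(\emptyset)$ and denote by $\sigma_I$ the Schubert class attached to $I$. The quantum parameter is set to $1$, which loses nothing because of the grading. The \emph{quantum dimension} of $I$ is $D(I)=|\Delta(I)|/|\Delta(I_0)|$, where $\Delta$ is the Vandermonde determinant. The map $\sigma_I\mapsto D(I)$ is a character of the ring \cite{Ri,GLT}. Hence any $I_1,\dots,I_m\in B_{k,n}$ define a random element $K$ of $B_{k,n}$ by
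\begin{equation}\label{eq:law}
\sigma_{I_1}\cdots\sigma_{I_m}=\sum_{J}N^J\sigma_J,\qquad \PP(K=J)=\frac{N^JD(J)}{D(I_1)\cdots D(I_m)}.
\end{equation}
This is the convolution of Dirac masses in the sense of \cite{GLT}. Our bounds are uniform in $I_1,\dots,I_m$, so they apply to general convolutions after conditioning on the factors.

\subsection{Transition measures and free convolution}
For a probability measure $\nu$ on $\T$ and $|w|<1$, set
\[
\hat\nu(r)=\int y^rd\nu(y),\qquad\psi_\nu(w)=\sum_{r\ge1}\hat\nu(r)w^r,\qquad H_\nu=1+2\psi_\nu,\qquad\eta_\nu=\frac{\psi_\nu}{1+\psi_\nu}.
\]
The free multiplicative convolution $\nu\boxtimes\nu'$ is the law of the product of two free unitaries with laws $\nu$ and $\nu'$. When the first moments are nonzero, it multiplies the functions $\Sigma_\nu(w)=\eta_\nu^{-1}(w)/w$, see \cite{Vo}. We define a probability measure $\mu=M_\rho(\nu)$ by
\begin{equation}\label{eq:MK}
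\exp(i\pi\rho H_\mu)=\Phi_\nu,\qquad\text{where}\quad\Phi_\nu=\cos\pi\rho+i\sin(\pi\rho)H_\nu=a+zd\,\psi_\nu .
\end{equation}
By the Herglotz representation theorem, $M_\rho$ is a bijection from the probability measures on $\T$ onto those with density at most $1/\rho$. It commutes with rotations, and it is jointly continuous in $\nu$ and $\rho\in[0,1)$ if we let $M_0$ be the identity.

Let $I\in B_{k,n}$. If $y\in I$ and $qy\notin I$, let $I^y$ be obtained by moving the particle at $y$ to $qy$, and set $r_y(I)=D(I^y)/D(I)$. For the other $y\in\UU_n$, set $r_y(I)=0$. We attach two measures to $I$.
\begin{itemize}
\item The \emph{empirical measure} $\mu_I$ spreads a mass $1/k$ uniformly on the arc from $q^{-1}y$ to $y$, for each $y\in I$.
\item The \emph{transition measure} is $\nu_I=d^{-1}\sum_yr_y(I)\delta_y$. It gives the position of the next jump of the conditioned walk.
\end{itemize}
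We show in Lemma \ref{lem:MK} that $\mu_I=M_\rho(\nu_I)$. Finally, $\kappa(I)=1-|\hat\nu_I(1)|^2$ denotes the variance of $\nu_I$.

\subsection{Main probabilistic theorems}
In all the statements below, $K$ has the law \eqref{eq:law}, and
\[
\nu=\nu_{I_1}\boxtimes\dots\boxtimes\nu_{I_m},\qquad\mu=M_\rho(\nu),\qquad X_r=k\big(\hat\mu_K(r)-\hat\mu(r)\big).
\]

\begin{theorem}[Limit shape]\label{thm:lln}
For each $r\in\Z$ there is a constant $C_r$ such that, for all $k,n,m$, all $I_1,\dots,I_m\in B_{k,n}$ and all $s\ge0$,
\[
|\EE X_r|\le\frac{C_r}d,\qquad\PP(|X_r|\ge s)\le C_re^{-s^2/C_r}.
\]
The same bounds hold for $d(\hat\nu_K(r)-\hat\nu(r))$. In particular, the $1$-Wasserstein distance satisfies
\[
\PP\big(W_1(\mu_K,\mu)\ge\epsilon\big)\le C_\epsilon e^{-k^2/C_\epsilon},
\]
where $C_\epsilon$ depends only on $\epsilon>0$.
\end{theorem}

To describe the fluctuations, assume first that $\hat\nu_{I_j}(1)\neq0$ for all $j$. The functions $\eta=\eta_\nu$ and $\omega_j=\eta_{\nu_{I_j}}^{-1}\circ\eta$ are analytic near $0$. We extend them to a neighbourhood of $\infty$ by the rule $f(w)=1/\overline{f(1/\bar w)}$. For $r\ge1$ and $s\ne0$, set
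\begin{equation}\label{eq:Gamma}
\Gamma_{r,s}=r|s|\,[w^rw'^s]\left(\log\frac{\eta(w)-\eta(w')}{w-w'}+\sum_{j=1}^m\log\frac{\omega_j(w)-\omega_j(w')}{\eta(w)-\eta(w')}\right),
\end{equation}
and $\Gamma_{-r,-s}=\overline{\Gamma_{r,s}}$. The expansion is taken at $(0,0)$ if $s>0$ and at $(0,\infty)$ if $s<0$. The proof will show that $\Gamma_{r,s}$ is a polynomial in the moments of the $\nu_{I_j}$, bounded in terms of $r$ and $s$. This polynomial defines $\Gamma_{r,s}$ in all cases.

\begin{theorem}[Central limit theorem]\label{thm:clt}
Let $(c_r)_{r\ne0}$ be a finitely supported sequence with $c_{-r}=\bar c_r$. There is a constant $C$, depending only on this sequence, such that for all $k,n,m$ and $I_1,\dots,I_m$,
\[
\Big|\EE\exp\Big(i\sum_rc_rX_r\Big)-\exp\Big(-\frac12\sum_{r,s}c_rc_s\Gamma_{r,s}\Big)\Big|\le\frac Cd .
\]
\end{theorem}

In the next statements $n\to\infty$, and $k$, $m$ and the $I_j$ depend on $n$. For $\varrho\in[0,1]$, let $\Sine_\varrho$ be the determinantal measure on $\{0,1\}^\Z$ with kernel $\frac{\sin\pi\varrho(i-j)}{\pi(i-j)}$. For $y\in\UU_n$, let $K[y]=(\mathbf 1_{q^iy\in K})_{i\in\Z}$ be the configuration seen from $y$.

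\begin{theorem}[Local limit theorem]\label{thm:local}
Assume that $k/n\to\rho_0\in(0,1)$, that $\mu\to\mu_\infty$ weakly, and that
\begin{equation}\label{eq:nondeg}
\liminf_{n\to\infty}\Big(\sum_j\kappa(I_j)-\max_j\kappa(I_j)\Big)>0 .
\end{equation}
Let $\varrho=\rho_0\,d\mu_\infty/dy$. For every continuous function $\chi$ on $\T$ and every function $Q$ on $\{0,1\}^\Z$ depending on finitely many coordinates,
\[
\frac1n\sum_{y\in\UU_n}\chi(y)\,Q(K[y])\longrightarrow\int_\T\chi(y)\Sine_{\varrho(y)}(Q)\,dy\qquad\text{in probability.}
\]
\end{theorem}

Some condition like \eqref{eq:nondeg} is needed, since $K=I_1$ when $m=1$. For $m=2$ it only says that neither factor is close to a fully packed arc.

We now specialize to many small factors. Let $\mathfrak b_\theta$ be the law at time $\theta$ of the free unitary Brownian motion, characterized by $\Sigma_{\mathfrak b_\theta}(w)=\exp\big(\frac\theta2\frac{1+w}{1-w}\big)$, see \cite{Bi2}.

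\begin{corollary}\label{cor:BM}
Assume that $k\to\infty$, $k/n\to\rho_0\in[0,1)$ and $\nu_{I_1}\to\nu^0$. Assume that the partitions attached to $I_2,\dots,I_m$ have $o(n)$ rows and columns, uniformly, and that $\sum_{j\ge2}\kappa(I_j)\to\theta<\infty$. Then $\mu_K$, rotated by the angle $-\sum_{j\ge2}\arg\hat\nu_{I_j}(1)$, converges in probability to $M_{\rho_0}(\nu^0\boxtimes\mathfrak b_\theta)$.
\end{corollary}

For the hyperplane class one has $\kappa=|z|^2(1-d^{-2})$, so that $\theta=\lim(2\pi)^2m/n^2$, which is the time scale of \cite{GLT}. The expectation of \cite{GLT} is therefore correct whenever $1\ll k\ll n$. For $k$ proportional to $n$, it holds after applying $M_{\rho_0}$.

\subsection{A corollary on Gromov--Witten invariants}
The integer $N^J$ is the number of maps $\mathbb P^1\to G_{k,n}$ which send $m+1$ given points to general Schubert varieties of classes $\sigma_{I_1},\dots,\sigma_{I_m}$ and the dual of $\sigma_J$, the degree being imposed by the dimension count \cite{Be}. Set $\mathcal E(\mu')=\frac12\iint\log|x-y|\,d\mu'(x)d\mu'(y)$.

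\begin{corollary}\label{cor:GW}
Assume that $k/n\to\rho_0\in(0,1)$ and $\mu\to\mu_\infty$. If $J\in B_{k,n}$ depends on $n$ and $\mu_J\to\mu'$, then
\[
\limsup_{n\to\infty}\frac1{k^2}\log\frac{N^J}{D(I_1)\cdots D(I_m)}\le\mathcal E(M_{\rho_0}(\delta_1))-\mathcal E(\mu'),
\]
and the inequality is strict unless $\mu'=\mu_\infty$. For $J=K$, the quantity under the $\limsup$ converges in probability to $\mathcal E(M_{\rho_0}(\delta_1))-\mathcal E(\mu_\infty)$.
\end{corollary}

\subsection{Related results and perspectives}
\begin{itemize}
\item Biane discovered the role of the free additive convolution in representation theory \cite{Bi1,Bi3}. For ordinary tensor products of representations of $U(k)$ with weights of order $k$, the limit shape and the central limit theorem are due to Bufetov and Gorin \cite{BG1,BG2}; see also \cite{CNS}. Theorems \ref{thm:lln} and \ref{thm:clt} are their counterparts for the quantum product. Our $\nu_I$ and $M_\rho$ are circular versions of Kerov's transition measure \cite{Ke} and of the Perelomov--Popov measure and Markov--Krein map of \cite{BG1}. Proving the freeness of Jucys--Murphy type operators is Biane's idea.
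\item Offret \cite{Of} obtained the limit shape of the symmetric walk, and showed that at positive density it is not the free unitary Brownian motion. He left open the totally asymmetric walk, which is covered by Corollary \ref{cor:BM}. For noncolliding walks on the line, convergence to the sine process was proved by Gorin and Petrov \cite{GP} from a determinantal formula. We use no such formula.
\item On the random matrix side, Theorem \ref{thm:clt} corresponds to \cite{MSS,LM}. We borrow from this field the combination of loop equations with variance bounds \cite{PV}. The operator of Section \ref{sec:conc} is a completely positive multiplier in the spirit of \cite{PoV}, and we pass from curvature to concentration as Ollivier does for Markov chains \cite{Ol}. Section \ref{sec:clt} uses subordination \cite{Bi4,BB} and a factorization of Haagerup's type \cite{Ha}. Lemma \ref{lem:flux} is inspired by quantum ergodicity \cite{Sh}.
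\item Several questions remain open. Theorem \ref{thm:local} involves an average over the position, and we do not prove convergence at a fixed point. Corollary \ref{cor:GW} gives the growth rate of $N^J$ for typical $J$, but not a full large deviation principle. It would also be interesting to treat the other classical types.
\end{itemize}

\section{Double braidings and the loop equation}\label{sec:cat}

\subsection{Transition measures}
Set $t=e^{i\pi/n}$, so that $z=t-t^{-1}$. If $I=J^y$, set $r^-_y(I)=D(J)/D(I)$, and set $r_y^-(I)=0$ if there is no such $J$. Let $\nu_I^-=d^{-1}\sum_yr_y^-(I)\delta_y$.

\begin{lemma}\label{lem:MK}
The measures $\nu_I$ and $\nu_I^-$ have mass $1$, and
\[
\mu_I=M_\rho(\nu_I),\qquad 1/\Phi_{\nu_I}=\cos\pi\rho-i\sin(\pi\rho)H_{\nu_I^-}.
\]
Moreover $|\hat\nu_{I^y}(r)-\hat\nu_I(r)|\le C_r/(nd)$.
\end{lemma}

\begin{proof}
Let $\Phi(w)=\prod_{y\in I}\frac{t-t^{-1}wy}{1-wy}$. Since
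\begin{equation}\label{eq:powersum}
k\hat\mu_I(r)=\frac{1-q^{-r}}{2i\pi r/n}\sum_{y\in I}y^r,
\end{equation}
expanding the logarithm gives $\Phi=\exp(i\pi\rho H_{\mu_I})$. For distinct $y,y'\in\UU_n$ we have $\frac{ty-t^{-1}y'}{y-y'}=\frac{|qy-y'|}{|y-y'|}$. The partial fraction expansions are therefore
\[
\Phi(w)=a^{-1}+z\sum_y\frac{r_y(I)}{1-wy},\qquad\frac1{\Phi(w)}=a-z\sum_y\frac{r^-_y(I)}{1-wy}.
\]
Taking $w=0$ gives the masses, and the two identities follow. Replacing $I$ by $I^y$ multiplies $\Phi=a+zd\,\psi_{\nu_I}$ by $1+z^2wy/\big((1-qwy)(1-q^{-1}wy)\big)$, which gives the last claim.
\end{proof}

\subsection{The fusion category}
The semisimple category attached to the quantum group of $\mathfrak{sl}_k$ at $t=e^{i\pi/n}$ is a unitary ribbon category \cite{We,Xu}. We refer to \cite[Sections 3 and 4.1]{Ro} for this statement and for the dimensions, twists and $S$-matrix. We use its $\mathfrak{gl}_k$ version: a simple object is given a degree $N\in\Z$ congruent modulo $k$ to its number of boxes, the braiding in degrees $N,N'$ is multiplied by $e^{i\pi NN'/kn}$, and the twist by $e^{i\pi N^2/kn}$. This is again a unitary ribbon category, with the following properties.
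\begin{itemize}
\item The simple objects $V_\lambda$ are indexed by the nonincreasing $\lambda\in\Z^k$ with $\lambda_1-\lambda_k\le n-k$. The object $V_\lambda$ has degree $\sum_j\lambda_j$, dimension $D(I(\lambda))$ and twist $\vartheta_\lambda=t^{\sum_j\lambda_j(\lambda_j+k+1-2j)}$. In a given degree, $I(\lambda)$ determines $\lambda$.
\item The map $V_\lambda\mapsto\sigma_{I(\lambda)}$ is a ring homomorphism \cite{Ge,KS}. Indeed, by the $S$-matrix formula and by \cite{Ri}, both sides multiply as the Schur functions $s_\lambda$ evaluated at the sets of $k$ distinct $n$-th roots of $(-1)^{k-1}$.
\item The object $V=V_{(1,0,\dots,0)}$ has dimension $d$ and twist $a$, and $V_\lambda\otimes V$ is the sum of the $V_{\lambda+e_j}$ with $\lambda+e_j$ admissible. The braiding $c_{V,V}$ has eigenvalues $t$ and $-t^{-1}$.
\end{itemize}
For an object $X$, let $L_X=c_{V,X}c_{X,V}$ be the double braiding on $X\otimes V$. For $X=V_\lambda$, it acts on $V_{\lambda+e_j}$ by $\vartheta_{\lambda+e_j}/(a\vartheta_\lambda)=q^{\lambda_j-j+1}$. Its law under the normalized trace is thus $\nu_{I(\lambda)}$.

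\subsection{Two factors}\label{sec:two}
Fix $I,J\in B_{k,n}$ and corresponding simple objects $X,Y$. Let $K$ have the law \eqref{eq:law} for the product $\sigma_I\sigma_J$, and set $\kappa=\kappa(J)$. Consider the finite-dimensional $C^*$-algebras
\[
A=\End(X\otimes Y)\ \subset\ A_1=\End(X\otimes Y\otimes V)\ \subset\ A_2=\End(X\otimes Y\otimes V\otimes V).
\]
They carry a common faithful normalized trace $\tau$, with $L^p$ norms $\|\cdot\|_p$ and operator norm $\|\cdot\|$. The normalized partial traces $E:A_1\to A$ and $E_2:A_2\to A_1$ are the trace-preserving conditional expectations. Define the unitaries
\[
L=L_{X\otimes Y},\qquad v=1_X\otimes L_Y,\qquad u=Lv^{-1},\qquad R=1_{X\otimes Y}\otimes c_{V,V}.
\]
By the braid relation, $u$ is the conjugate of $1_Y\otimes L_X$ by $c_{X,Y}\otimes1_V$.

The minimal central projections $e_K$ of $A$ correspond to the possible values of $K$, and $\tau(e_K)=\PP(K)$. We identify a function $f(K)$ with $\sum_Kf(K)e_K$. The element $L$ commutes with $A$. The projection $e_{K,y}=e_K\mathbf 1_{L=y}$ has trace $\PP(K)r_y(K)/d$, and lies in the block of $A_1$ indexed by $K^y$. Hence
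\[
f(K^+):=\sum_{K,y}f(K^y)e_{K,y}\quad\text{is central in }A_1 .
\]
For a function $f$ on $\T$ we have
\begin{equation}\label{eq:laws}
Ef(u)=\int fd\nu_I,\qquad Ef(v)=\int fd\nu_J,\qquad Ef(L)=\int fd\nu_K .
\end{equation}
In particular $v^\circ=v-\tau(v)$ satisfies $E(v^\circ v^{\circ*})=\kappa$. The element $R$ commutes with $A$. The Hecke relation, the value of the twist of $V$ and the naturality of the braiding give
\begin{equation}\label{eq:Hecke}
R-R^{-1}=z,\qquad E_2(R^{\pm1})=\frac{a^{\pm1}}d,\qquad E_2(R^{\pm1}xR^{\mp1})=E(x)\quad(x\in A_1).
\end{equation}
By naturality, $RLR=L_{X\otimes Y\otimes V}$ commutes with $A_1$. For the same reason $RuR$ commutes with $u$, and $RvR$ with $v$. Since $RLR=RuR\cdot R^{-1}vR=RuR^{-1}\cdot RvR$, we obtain
\begin{equation}\label{eq:comm}
[RuR,u]=[RvR,v]=[R^{-1}vR,u]=[RuR^{-1},v]=0 .
\end{equation}

\begin{proposition}[Loop equation]\label{prop:loop}
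Let $W=W_1\cdots W_p$, where each letter $W_j$ is a function of $u$ or a function of $v$. Let $W_{<j}$, $W_{\le j}$, $W_{\ge j}$, $W_{>j}$ be the partial products. Then
\[
aE(W-v^{-1}Wv)=zd\sum_j\Big(E(v^{-1}W_{<j}v)E(W_{\ge j})-E(v^{-1}W_{\le j}v)E(W_{>j})\Big),
\]
where the sum runs over the letters which are functions of $u$.
\end{proposition}

\begin{proof}
The element $v_2=RvR=R^{-1}vR+zvR$ commutes with $v$, and $[v_2,f(u)]=z[vR,f(u)]$ by \eqref{eq:comm}. Hence
\[
[v_2,v^{-1}W]=z\sum_j\big(v^{-1}W_{<j}v\,R\,W_{\ge j}-v^{-1}W_{\le j}v\,R\,W_{>j}\big).
\]
Multiply on the left by $R^{-1}$ and apply $dEE_2$. By \eqref{eq:Hecke}, the right side becomes the right side of the statement. Since $R$ commutes with $A$, we have $EE_2(R^{-1}x)=EE_2(xR^{-1})$ for $x\in A_2$. The left side thus becomes $dEE_2(vRv^{-1}W-v^{-1}WRv)=aE(W-v^{-1}Wv)$.
\end{proof}

\section{Spectral gap, curvature and concentration}\label{sec:conc}

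We keep the setting of Section \ref{sec:two}. For $x\in A$ we have $vxv^*=u^*xu$, because $L$ commutes with $x$. Define
\[
Tx=E(vxv^*)\in A,\qquad\nabla x=vxv^*-Tx\in A_1 .
\]
The map $T$ is unital, completely positive and trace-preserving.

\begin{lemma}[Poincar\'e inequality]\label{lem:gap}
The operator $T$ is normal on $L^2(A,\tau)$, and its eigenvalues of modulus one are $n$-th roots of unity. For all $x\in A$,
\[
\|x-\tau(x)\|_2\le|z|^{-1}\|[v,x]\|_2 .
\]
\end{lemma}

\begin{proof}
For a simple object $Z$ of degree zero, let $A_Z$ be the span of the elements $x=(1_X\otimes g)(f\otimes1_Y)$, with $f:X\to X\otimes Z$ and $g:Z\otimes Y\to Y$. Since $A\simeq\operatorname{Hom}(X^*\otimes X,Y\otimes Y^*)$, semisimplicity and Schur's lemma show that $A$ is the orthogonal sum of the $A_Z$. The unit object contributes the scalars. By naturality,
\[
vxv^*=(1_X\otimes g\otimes1_V)\big(1_X\otimes L_{Z\otimes Y}(1_Z\otimes L_Y^{-1})\big)(f\otimes1_{Y\otimes V}).
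\]
The middle factor is the unitary $u$ of the pair $(Z,Y)$. By \eqref{eq:laws}, $T$ acts on $A_Z$ by the scalar $\hat\nu_Z(1)$, where we identify $Z$ with its configuration.

Comparing the coefficients of $w$ in \eqref{eq:MK} gives $\hat\nu_Z(1)=d^{-1}\sum_{y\in Z}t^{k-1}y$. This number has modulus one only if $Z$ is a rotation $q^jI_0$ of $I_0$, and then it equals $q^j$. The set $t^{k-1}I_0$ consists of the $k$ elements of $t^{k-1}\UU_n$ with the largest real parts. So if $Z$ is not the unit object,
\[
1-\Re\hat\nu_Z(1)\ge\frac1d\Big(\cos\frac{\pi(k-1)}n-\cos\frac{\pi(k+1)}n\Big)=\frac{|z|^2}2 .
\]
We conclude with the identity $\|[v,x]\|_2^2=2\|x\|_2^2-2\Re\tau(x^*Tx)$.
\end{proof}

\begin{lemma}[Curvature]\label{lem:curv}
Let $c=\cos^2(\pi/n)$. For self-adjoint $x\in A$,
\[
\|\nabla Tx\|\le c\|\nabla x\|,\qquad E\big((\nabla Tx)^2\big)\le c^2\,TE\big((\nabla x)^2\big).
\]
\end{lemma}

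\begin{proof}
For $\xi\in A_1$, set $b(\xi)=vR\xi R^{-1}v^*$ and $\Psi_\pm(\xi)=E_2(R^{\pm1}b(\xi)R^{\mp1})$. By \eqref{eq:Hecke}, both maps $\Psi_\pm$ coincide with $T$ on $A$. By \eqref{eq:comm}, $\Psi_+$ commutes with the conjugation by $v$, and $\Psi_-$ with the conjugation by $u^*$. Hence $\Psi_+(\nabla x)=\Psi_-(\nabla x)=\nabla Tx$.

Write $R^{\pm1}=\sqrt c\,S\pm z/2$, where $S$ is a self-adjoint unitary commuting with $A$. Let $b=b(\nabla x)$, so that $E_2(b)=vE(\nabla x)v^*=0$. Averaging the two expressions of $\nabla Tx$ gives
\[
\nabla Tx=cE_2(SbS)-\tfrac{z^2}4E_2(b)=cE_2(SbS).
\]
This proves the first bound. By the Kadison--Schwarz inequality,
\[
E\big((\nabla Tx)^2\big)\le c^2EE_2(Sb^2S)=c^2EE_2(b^2)=c^2\,TE\big((\nabla x)^2\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:conc}
Let $f:B_{k,n}\to\mathbb R$ vary by at most $\ell$ when one particle moves by one site. For real $s$ with $|s|\le1/(4\ell)$,
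\[
\EE\,e^{s(f(K)-\EE f(K))}\le e^{2\kappa n^2\ell^2s^2}.
\]
In particular $\operatorname{Var}f(K)\le4\kappa n^2\ell^2$.
\end{proposition}

\begin{proof}
Let $x=f(K)-\EE f(K)$ and $h=f(K^+)-f(K)$. Then $\|h\|\le\ell$, and $h$ commutes with $A$. As $f(K^+)$ is central,
\[
vxv^*-x=h-vhv^*=-[v^\circ,h]v^* .
\]
Thus $\|Tx-x\|\le2\ell$ and $\|\nabla x\|\le4\ell$. For $\xi\ge0$ in $A_1$ we have $\ell^2E(\xi)-E(h\xi h)=E(h_1\xi h_1)\ge0$, where $h_1=(\ell^2-h^2)^{1/2}$, because $h$ and $h_1$ commute with $A$. Therefore
\[
E\big((\nabla x)^2\big)\le E\big([v^\circ,h][v^\circ,h]^*\big)\le2E(v^\circ h^2v^{\circ*})+2E(hv^\circ v^{\circ*}h)\le4\ell^2\kappa .
\]
Let $x_j=T^jx$. By Lemma \ref{lem:curv}, $\|s\nabla x_j\|\le1$ and $E((\nabla x_j)^2)\le4\ell^2\kappa c^{2j}$. We have $vx_jv^*=x_{j+1}+\nabla x_j$ and $E(\nabla x_j)=0$. The Golden--Thompson inequality and the bound $e^\xi\le1+\xi+\xi^2$ on $[-1,1]$ give
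\[
\tau(e^{sx_j})\le\tau\big(e^{sx_{j+1}}E(e^{s\nabla x_j})\big)\le e^{4\ell^2\kappa c^{2j}s^2}\tau(e^{sx_{j+1}}).
\]
Since $1-c^2\ge4/n^2$, we get $\tau(e^{sx})\le e^{\kappa n^2\ell^2s^2}\limsup_j\tau(e^{sx_j})$.

Suppose that $\kappa<1$, that is, $\tau(v)\ne0$. If $T\xi=\zeta\xi$ with $|\zeta|=1$ and $\xi\neq0$, then $v\xi v^*=\zeta\xi$ by equality of the $L^2$ norms. Applying $E$ to $v\xi=\zeta\xi v$ gives $\zeta=1$, so $\xi$ is a scalar. Hence $x_j\to0$, and the result follows.

Suppose that $\kappa=1$. By Lemma \ref{lem:gap}, $\frac1n\sum_{i=0}^{n-1}x_{j+i}\to0$. As $\|x_{j+1}-x_j\|\le2\ell$, we have $\limsup\|x_j\|\le n\ell$. Hoeffding's lemma gives $\limsup\tau(e^{sx_j})\le e^{n^2\ell^2s^2/2}$, and the result follows again.
\end{proof}

\section{Asymptotic freeness and the limit shape}\label{sec:lln}

From now on, a \emph{polynomial in $u,v$} is a noncommutative polynomial in $u^{\pm1},v^{\pm1}$. The constants in $O(\cdot)$ depend only on the degrees of the polynomials involved and on bounds for their coefficients. We write $O_p(\cdot)$ for a bound in $L^p$. Note that $|z|\le2/d$.

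\subsection{Asymptotic freeness}
Let $\tau_0$ be the trace for which $u$ and $v$ are free, with laws $\nu_I$ and $\nu_J$. An \emph{alternating word} is a nonempty product of centred polynomials in $u$ and centred polynomials in $v$, taken alternately.

\begin{proposition}\label{prop:free}
For every polynomial $B$ in $u,v$,
\begin{equation}\label{eq:free}
\|E(B)-\tau(B)\|_2=O\Big(\frac{\sqrt\kappa}d\Big),\qquad\tau(B)=\tau_0(B)+O\Big(\frac\kappa{d^2}\Big).
\end{equation}
If $W$ is an alternating word of even length whose first letter is a polynomial in $u$, then
\begin{equation}\label{eq:loop2}
E(W)=\frac a{zd}E(W-v^{-1}Wv)+O_1\Big(\frac\kappa{d^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Write $B^\sharp=RBR^{-1}$. By \eqref{eq:comm} and $R=R^{-1}+z$, the elements $u^\sharp,v^\sharp$ commute with $u,v$ up to $O(z)$ in operator norm. For polynomials $B_1,B_2$ we thus have
\[
B_1^\sharp RB_2^\sharp=RB_1B_2^\sharp=R^2B_2R^{-1}B_1+O(z)=B_2R^{-1}B_1+O(z),
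\]
and \eqref{eq:Hecke} gives
\begin{equation}\label{eq:threeR}
\|E_2(B_1^\sharp RB_2^\sharp)\|=O(1/d).
\end{equation}
Next, $[v,u^\sharp]=0$. Since $v^\sharp=RvR-zv^\sharp R$, we also have $[v,v^\sharp]=-z[v^\circ,v^\sharp R]$. By the Leibniz rule, $[v,B^\sharp]$ is a bounded linear combination of terms $zB_1^\sharp[v^\circ,v^\sharp R]B_2^\sharp$. In particular $[v^\circ,B^\sharp]=O_2(|z|\sqrt\kappa)$ for every $B$. Applying this bound to $B_1$ and $B_2$, we get
\[
B_1^\sharp[v^\circ,v^\sharp R]B_2^\sharp=[v^\circ,(B_1v)^\sharp RB_2^\sharp]+O_2(|z|\sqrt\kappa).
\]
By \eqref{eq:threeR}, it follows that $[v,E(B)]=E_2([v,B^\sharp])=O_2(|z|\sqrt\kappa/d)$. Lemma \ref{lem:gap} gives the first bound of \eqref{eq:free}.

Every $B-\tau_0(B)$ is a bounded linear combination of alternating words. For the second bound it is thus enough to show that $\tau(W)=O(\kappa/d^2)$ for such words. We use induction on the length $p$. For $p=1$ we have $\tau(W)=0$. For odd $p\ge3$, we move the last letter to the front and centre its product with the first letter, which leaves words of lengths $p-1$ and $p-2$. For even $p$, we may assume that the first letter is a polynomial in $u$. In Proposition \ref{prop:loop}, the first term of the sum is $E(W)$. Every other term has the form $\pm E(v^{-1}W'v)E(W'')$, with $W',W''$ shorter alternating words. Both factors are $O_2(\sqrt\kappa/d)$, by the first bound and the induction hypothesis. This proves \eqref{eq:loop2}, and applying $\tau$ completes the induction.
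\end{proof}

\subsection{Proof of Theorem \ref{thm:lln}}\label{sec:prooflln}
Let $K_0=I_0$, and given $K_0,\dots,K_{j-1}$, draw $K_j$ according to the product $\sigma_{K_{j-1}}\sigma_{I_j}$. Then $K_m$ has the law \eqref{eq:law}, and $\nu_{K_0}=\delta_1$. Write $\EE_{j-1}$ for the conditional expectation given $K_0,\dots,K_{j-1}$, and set
\[
\kappa_j=\kappa(I_j),\qquad\nu_{>j}=\nu_{I_{j+1}}\boxtimes\dots\boxtimes\nu_{I_m},\qquad\varepsilon_j=\exp\Big(-\frac14\sum_{i>j}\kappa_i\Big).
\]
We define $\nu_{\le j}$ similarly. As $\kappa_j\le1$, a comparison with an integral gives
\begin{equation}\label{eq:sum}
\sum_j\varepsilon_j\kappa_j\le4e^{1/4}.
\end{equation}

\begin{lemma}\label{lem:damp}
Let $F(\nu')$ be a polynomial in the moments of $\nu'$. Then $F_j(\nu')=F(\nu'\boxtimes\nu_{>j})$ is a polynomial of bounded degree in the moments of $\nu'$, and its nonconstant coefficients are $O(\varepsilon_j)$.
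\end{lemma}

\begin{proof}
The $r$-th moment of $\nu'\boxtimes\nu''$ is a universal polynomial, homogeneous of weight $r$ in the moments of each factor. So it suffices to show that $\hat\nu_{>j}(r)=O(\varepsilon_j)$ for $r\ge1$. Split the indices $i>j$ into two groups whose sums of $\kappa_i$ differ by at most $1$. First moments are multiplicative and $|\hat\nu_{I_i}(1)|\le e^{-\kappa_i/2}$. Hence $\nu_{>j}$ is the law of a product of two free unitaries whose traces are $O(\varepsilon_j)$. Centring both changes the $r$-th moment of the product by $O(\varepsilon_j)$, and makes it zero by freeness.
\end{proof}

Let $F$ be a real-valued polynomial in the moments. Then
\begin{equation}\label{eq:telescope}
F(\nu_{K_m})-F(\nu)=\sum_{j=1}^mY_j,\qquad Y_j=F_j(\nu_{K_j})-F_j(\nu_{K_{j-1}}\boxtimes\nu_{I_j}).
\end{equation}
Apply \eqref{eq:free} to $B=L^r=(uv)^r$. By \eqref{eq:laws}, the moments of $\nu_{K_j}-\nu_{K_{j-1}}\boxtimes\nu_{I_j}$ have conditional mean and variance $O(\kappa_j/d^2)$. Taylor's formula gives $\EE_{j-1}Y_j=O(\varepsilon_j\kappa_j/d^2)$. By Lemma \ref{lem:MK}, Proposition \ref{prop:conc} applies to $K\mapsto dF_j(\nu_K)$ with $\ell=O(\varepsilon_j/n)$. Using \eqref{eq:sum}, we see that $Z=d\sum_jY_j$ satisfies
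\[
|\EE Z|\le C/d,\qquad\EE e^{sZ}\le e^{C|s|/d+Cs^2}\quad\text{for }|s|\le n/C .
\]
Since $|Z|\le Cd\le Cn$, this range of $s$ is large enough for Chernoff's bound to give $\PP(|Z|\ge x)\le C'e^{-x^2/C'}$ for all $x\ge0$.

This applies to the real and imaginary parts of $\hat\nu'(r)$. For the empirical measure, let $p_r(\nu')$ be $k$ times the $r$-th moment of $M_\rho(\nu')$. By \eqref{eq:MK},
\begin{equation}\label{eq:pr}
\sum_{r\ge1}p_r(\nu')w^r=\frac n{2i\pi}\log\big(1+a^{-1}zd\,\psi_{\nu'}(w)\big).
\end{equation}
We have $|zd|\le2$ and $nz/(2i\pi)\in[2/\pi,1]$. So $p_r/d$ is a polynomial in the first $r$ moments, with coefficients bounded uniformly in $k$ and $n$. Conversely, the $r$-th moment is such a polynomial in $p_1/d,\dots,p_r/d$. As $X_r=p_r(\nu_K)-p_r(\nu)$, the bounds on $X_r$ follow. Finally, $W_1(\mu_K,\mu)\ge\epsilon$ forces one of the first $C_\epsilon$ moments to differ by at least $1/C_\epsilon$, which gives the last assertion. \qed

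\subsection{Proof of Corollary \ref{cor:BM}}
For $j\ge2$, let $\tilde\nu_j$ be the rotation of $\nu_{I_j}$ with positive first moment, and let $y$ have law $\tilde\nu_j$. The atoms of $\nu_{I(\lambda)}$ lie at points $q^{\lambda_i-i+1}$, with $i-1$ at most the number of rows of $\lambda$. Hence $|y-1|\le\epsilon$, where $\epsilon\to0$ does not depend on $j$. We have $\EE y=1-\kappa_j/2+O(\epsilon\kappa_j)$. Since $\Re y$ has variance $O(\epsilon^2\kappa_j)$, we also have $\EE(y-\EE y)^2=-\kappa_j+O(\epsilon\kappa_j)$. For $|w|\le1/2$, Taylor's formula gives
\[
\frac{\eta_{\tilde\nu_j}(w)}w=\frac{\EE[y/(1-wy)]}{\EE[1/(1-wy)]}=1-\frac{\kappa_j}2\,\frac{1+w}{1-w}+O(\epsilon\kappa_j).
\]
So $\log\Sigma_{\tilde\nu_j}(w)=\frac{\kappa_j}2\frac{1+w}{1-w}+O(\epsilon\kappa_j)$ for $|w|\le1/4$. Summing over $j$ shows that $\tilde\nu_2\boxtimes\dots\boxtimes\tilde\nu_m\to\mathfrak b_\theta$. We conclude by Theorem \ref{thm:lln} and the continuity of $\boxtimes$ and $M_\rho$. \qed

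\section{Central limit theorem}\label{sec:clt}

\subsection{A computation with free unitaries}\label{sec:freecomp}
In this subsection $u,v$ are free unitaries with arbitrary laws $\nu_1,\nu_2$ under $\tau_0$, and $L=uv$. For $|w|<1$, let $h_1,h_2$ be the solution in the closed unit disc of
\begin{equation}\label{eq:sub}
\omega_1=wh_2,\qquad\omega_2=wh_1,\qquad h_i=\eta_{\nu_i}(\omega_i)/\omega_i .
\end{equation}
It exists, is unique and is analytic in $w$, because $\omega_1$ is the fixed point of an analytic map from the unit disc to the closed disc of radius $|w|$. Set
\[
\eta=wh_1h_2,\qquad g=\frac1{1-\eta},\qquad\alpha=\frac{u-h_1}{1-\omega_1u},\qquad\beta=\frac{v-h_2}{1-\omega_2v}.
\]
By \eqref{eq:sub}, $\alpha$ and $\beta$ are centred. A direct expansion gives
\begin{equation}\label{eq:factor}
1-wL=g(1-\omega_1u)(1-w\alpha\beta)(1-\omega_2v),
\end{equation}
together with $(1-\omega_1u)^{-1}=g(1+\omega_1\alpha)$ and $(1-\omega_2v)^{-1}=g(1+\omega_2\beta)$. For small $w$, the resolvent $G=(1-wL)^{-1}$ is therefore
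\begin{equation}\label{eq:G}
G=g\Big(1+\sum_{p\ge1}w^p\big((\alpha\beta)^p+\eta(\beta\alpha)^p\big)+\sum_{p\ge0}w^p\big(\omega_1(\alpha\beta)^p\alpha+\omega_2\beta(\alpha\beta)^p\big)\Big).
\end{equation}
In particular $\tau_0(G)=g$, so that $\eta=\eta_{\nu_1\boxtimes\nu_2}$. The conditional expectations of $G$ given $u$ and given $v$ are $(1-\omega_1u)^{-1}$ and $(1-\omega_2v)^{-1}$. Exchanging the roles of $u$ and $v$ gives the expansion of $\tilde G=(1-wvu)^{-1}=vGv^{-1}=u^{-1}Gu$, and
\begin{equation}\label{eq:GG}
G-\tilde G=\sum_{p\ge1}w^p\big((\alpha\beta)^p-(\beta\alpha)^p\big).
\end{equation}

We use primes for the same objects at a second point $w'$. If $\hat\nu_1(1)\hat\nu_2(1)\ne0$, we also allow $w'$ near $\infty$, by setting $h_i(w')=1/\overline{h_i(w'')}$ with $w''=1/\bar w'$. Then $\alpha'$ and $\beta'$ are scalar multiples of $\alpha(w'')^*$ and $\beta(w'')^*$, and $w'\alpha'\beta'=\bar w''\alpha(w'')^*\beta(w'')^*$. So all the formulas above remain true at $w'$.

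Solving for $u$ in the definition of $\alpha$ gives $(\alpha+h_1)(1+\omega_1'\alpha')=(\alpha'+h_1')(1+\omega_1\alpha)$. Hence $\tau_0(\alpha\alpha')=(h_1-h_1')/(\omega_1-\omega_1')$, and similarly for $\beta$. It follows that
\begin{equation}\label{eq:c}
\mathcal C(w,w'):=-\log\big(1-ww'\tau_0(\alpha\alpha')\tau_0(\beta\beta')\big)=\log\frac{(\omega_1-\omega_1')(\omega_2-\omega_2')}{(w-w')(\eta-\eta')}.
\end{equation}
For $r\ge1$ and $s\neq0$, set $\gamma_{r,s}=r|s|[w^rw'^s]\mathcal C$ and $\gamma_{-r,-s}=\overline{\gamma_{r,s}}$. By the first expression of $\mathcal C$, the $\gamma_{r,s}$ are polynomials in the moments of $\nu_1$ and $\nu_2$, which defines them for all laws. Each of their terms contains the covariance of two powers of $v$. As polynomials in the moments of $\nu_1$, they thus have coefficients $O(1-|\hat\nu_2(1)|^2)$.

\begin{lemma}\label{lem:decomp}
We can write $1-G=U+W+N$, where $U,W,N$ are power series in $w$ whose coefficients are polynomials in $u,v$, with the following properties.
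\begin{enumerate}
\item The coefficients of $U$ are sums of a polynomial in $u$ and a polynomial in $v$. Those of $W$ are combinations of alternating words of even length starting with a polynomial in $u$. Those of $N$ are sums of commutators. All these expressions are bounded uniformly in $\nu_1,\nu_2$.
\item For $s\ne0$, with $\gamma_s(w)=\sum_{r\ge1}\gamma_{r,s}w^r$ and $\psi=\psi_{\nu_1\boxtimes\nu_2}$,
\[
s\,\tau_0\big(L^s(W-v^{-1}Wv)\big)=\gamma_s,\qquad s\,\tau_0(L^sN)=\psi\gamma_s .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\partial=w\frac{d}{dw}$, so that $1-G=(1-wL)^{-1}\partial(1-wL)$. Set
\[
U=\frac{\partial g}g-\frac{u\,\partial\omega_1}{1-\omega_1u}-\frac{v\,\partial\omega_2}{1-\omega_2v},\qquad W=-\sum_{p\ge1}(w\alpha\beta)^{p-1}\partial(w\alpha\beta).
\]
The sum $U+W$ is the sum of the logarithmic derivatives of the four factors in \eqref{eq:factor}, and $1-G$ is a sum of conjugates of these four terms. This gives (1).

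The identities in (2) are polynomial in the moments, so we may assume that the first moments are nonzero. We have $G'=\sum_{s\ge0}w'^sL^s$ near $0$ and $G'=-\sum_{s<0}w'^sL^s$ near $\infty$. It is thus enough to show that
\[
\tau_0\big((G'-\tilde G')W\big)=\partial\mathcal C,\qquad\tau_0(G'N)=(g-1)\partial\mathcal C .
\]
By freeness, the only words of \eqref{eq:G} at $w'$ which pair nontrivially with $W$ are the $(\beta'\alpha')^p$. With $\Lambda=ww'\tau_0(\alpha\alpha')\tau_0(\beta\beta')$,
\[
\sum_{p\ge1}w'^p\tau_0\big((\beta'\alpha')^pW\big)=-\sum_{p\ge1}\Lambda^{p-1}\partial\Lambda=-\partial\mathcal C .
\]
With \eqref{eq:GG} this gives the first identity. With \eqref{eq:G} it gives $\tau_0(G'W)=-(g'-1)\partial\mathcal C$. Next, we use the resolvent identity, the conditional expectations of $G'$, and $g-g'=gg'(\eta-\eta')$, to get
\[
\tau_0\big(G'(1-G-U)\big)=(g-g')\Big(-\frac w{w-w'}-\frac{\partial\eta}{\eta-\eta'}+\frac{\partial\omega_1}{\omega_1-\omega_1'}+\frac{\partial\omega_2}{\omega_2-\omega_2'}\Big)=(g-g')\partial\mathcal C .
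\]
Subtracting $\tau_0(G'W)$ gives the second identity.
\end{proof}

\subsection{Two factors}
We return to Section \ref{sec:two}, and take $\nu_1=\nu_I$ and $\nu_2=\nu_J$. Set $\xi_r=p_r(\nu_K)-p_r(\nu_I\boxtimes\nu_J)$. By \eqref{eq:free}, $\xi_r=O_2(\sqrt\kappa)$.

\begin{proposition}\label{prop:onestep}
For sequences $c_{-r}=\bar c_r$ with a fixed finite support and bounded entries,
\[
\EE\exp\Big(i\sum_rc_r\xi_r\Big)=\exp\Big(-\frac12\sum_{r,s}c_rc_s\gamma_{r,s}\Big)+O\Big(\frac\kappa d\max_r|c_r|\Big).
\]
\end{proposition}

\begin{proof}
Let $F=F(K)=\exp(i\sum_rc_r\xi_r)$ and $\delta=i\sum_ssc_sL^s$. We claim that for polynomials $B_1,B_2$ in $u,v$,
\begin{equation}\label{eq:ibp}
\tau(F[B_1,B_2])=-z\,\tau(F)\,\tau_0(\delta[B_1,B_2])+O(|z|\kappa/d).
\end{equation}
By \eqref{eq:powersum}, $F(K^+)=F\cdot(1+z\delta+e)$, where $e$ is a function of $L$ with $\|e\|=O(|z|^2)$. Since $F(K^+)$ is central, $\tau(F(K^+)[B_1,B_2])=0$, so that
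\[
\tau(F[B_1,B_2])=-z\,\tau(F\delta[B_1,B_2])-\tau(Fe[B_1,B_2]).
\]
As $F-\tau(F)=O_2(\sqrt\kappa)$, the bounds \eqref{eq:free} show that the first term on the right has the required form. For the second one, pick $\zeta\in\T$ with $\|v-\zeta\|_2^2\le2\kappa$. Let $B_i^0$ be the function of $L$ obtained from $B_i$ by replacing $v$ by $\zeta$ and $u$ by $\bar\zeta L$. Then $B_i-B_i^0=O_2(\sqrt\kappa)$, and $Fe$ commutes with $B_i^0$. Hence
\[
\tau(Fe[B_1,B_2])=\tau(Fe[B_1-B_1^0,B_2-B_2^0])=O(|z|^2\kappa),
\]
which proves \eqref{eq:ibp}.

We now use Lemma \ref{lem:decomp}, all estimates being meant coefficientwise in $w$. We have $E(U)=\tau_0(U)$ by \eqref{eq:laws}, and $\tau_0(W)=\tau_0(N)=0$. Apply \eqref{eq:loop2} to $W$, and \eqref{eq:ibp} to $N$ and to $W-v^{-1}Wv=[v,v^{-1}W]$. This gives
\begin{align*}
d\,\tau\big(F\,(G-\tau_0(G))\big)&=\tau(F)\Big(a\,\tau_0\big(\delta(W-v^{-1}Wv)\big)+zd\,\tau_0(\delta N)\Big)+O(\kappa/d)\\
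&=i\,\tau(F)\,(a+zd\,\psi)\sum_sc_s\gamma_s+O(\kappa/d).
\end{align*}
On the other hand, expanding the logarithm in \eqref{eq:pr} and using \eqref{eq:free},
\[
\sum_{r\ge1}\xi_rw^r=\frac{nz}{2i\pi}\cdot\frac{d\,(E(G)-\tau_0(G))}{a+zd\,\psi}+O_1(\kappa/d).
\]
The factors $a+zd\,\psi$ cancel. Since $nz/(2i\pi)=1+O(n^{-2})$ and $\gamma_{r,s}=O(\kappa)$, we obtain
\[
\EE(\xi_rF)=i\,\EE(F)\sum_sc_s\gamma_{r,s}+O(\kappa/d)
\]
for $r\ge1$, and then for $r\le-1$ by conjugation. Apply this with $c$ replaced by $xc$, for $x\in[0,1]$. The function $\varphi(x)=\EE\exp(ix\sum c_r\xi_r)$ satisfies $\varphi'(x)=-x\varphi(x)\sum c_rc_s\gamma_{r,s}+O(\max|c_r|\kappa/d)$. Integrating gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}
We use \eqref{eq:telescope} with $F=d^{-1}\sum_rc_rp_r$, so that $\sum_rc_rX_r=\sum_jdY_j$. By Lemma \ref{lem:damp} and \eqref{eq:pr}, $F_j$ is a polynomial in the variables $p_r/d$, with nonconstant coefficients $O(\varepsilon_j)$. Let $\xi_{j,r}=p_r(\nu_{K_j})-p_r(\nu_{K_{j-1}}\boxtimes\nu_{I_j})$. Taylor's formula gives
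\[
dY_j=\sum_rc_{j,r}\xi_{j,r}+O\Big(\frac{\varepsilon_j}d\sum_r|\xi_{j,r}|^2\Big),
\]
where the $c_{j,r}=O(\varepsilon_j)$ are the partial derivatives of $F_j$ at $\nu_{K_{j-1}}\boxtimes\nu_{I_j}$. By Proposition \ref{prop:onestep},
\[
\EE_{j-1}e^{idY_j}=\exp\big(-\tfrac12\mathcal V_j(\nu_{K_{j-1}})\big)+O(\varepsilon_j\kappa_j/d),
\]
where $\mathcal V_j=\sum c_{j,r}c_{j,s}\gamma_{r,s}$ is a polynomial in the moments with coefficients $O(\varepsilon_j\kappa_j)$. By Theorem \ref{thm:lln}, replacing $\nu_{K_{j-1}}$ by $\nu_{\le j-1}$ in $\mathcal V_j$ costs $O(\varepsilon_j\kappa_j/d)$ in $L^1$. We take the conditional expectations successively for $j=m,\dots,1$, and use \eqref{eq:sum}. This yields
\[
\EE\exp\Big(i\sum_rc_rX_r\Big)=\exp\Big(-\frac12\sum_j\mathcal V_j(\nu_{\le j-1})\Big)+O(1/d).
\]
The sum is a quadratic form in $c$. Its coefficients are bounded, and are polynomials in the moments of the $\nu_{I_j}$. To identify them, we may assume that all the first moments are nonzero.

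Let $\Omega_j=\eta_{\nu_{\le j}}^{-1}\circ\eta$, so that $\Omega_0=\eta$ and $\Omega_m(w)=w$. Consider an infinitesimal variation $\mathrm d$ of the moments of $\nu_{\le j}$, with $\nu_{>j}$ fixed. Differentiating the identity $\eta_\nu^{-1}=\eta_{\nu_{\le j}}^{-1}\cdot\Sigma_{\nu_{>j}}$ gives
\[
\mathrm d\psi_\nu=\frac{\partial\Omega_j}{\Omega_j}\;(\mathrm d\psi_{\nu_{\le j}})\circ\Omega_j .
\]
Since $\psi_\nu=\psi_{\nu_{\le j}}\circ\Omega_j$, formula \eqref{eq:pr} turns this into
\[
\sum_{r\ge1}\mathrm dp_r(\nu)\frac{w^r}r=\sum_{r\ge1}\mathrm dp_r(\nu_{\le j})\frac{\Omega_j(w)^r}r .
\]
The conjugate identity gives the analogous formula for negative $r$ near $\infty$. Hence the $j$-th step contributes $r|s|[w^rw'^s]\,\mathcal C_j(\Omega_j(w),\Omega_j(w'))$ to the coefficient of $c_rc_s$, where $\mathcal C_j$ is the function \eqref{eq:c} of the pair $(\nu_{\le j-1},\nu_{I_j})$. In the notation of \eqref{eq:Gamma},
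\[
\mathcal C_j(\Omega_j,\Omega_j')=\log\frac{\Omega_{j-1}-\Omega_{j-1}'}{\Omega_j-\Omega_j'}+\log\frac{\omega_j-\omega_j'}{\eta-\eta'}.
\]
The first terms telescope, and the sum over $j$ gives \eqref{eq:Gamma}. \qed

\section{Local limit theorem and growth of Gromov--Witten invariants}\label{sec:local}

\subsection{A characterization of the sine process}
Let $S\supset\{0,1\}$ be a finite interval of $\Z$. Let $\mathcal X_S$ be the set of patterns $\mathsf x\in\{0,1\}^S$ with $\mathsf x_0=1$ and $\mathsf x_1=0$, and let $\mathsf x^+$ be obtained from $\mathsf x$ by exchanging these two values.

\begin{lemma}\label{lem:sine}
Let $\mathsf P$ be a translation invariant probability measure on $\{0,1\}^\Z$ with density $\varrho$. If for every $S$
\begin{equation}\label{eq:hop}
\sum_{\mathsf x\in\mathcal X_S}\sqrt{\mathsf P(\mathsf x)\mathsf P(\mathsf x^+)}\ge\frac{\sin\pi\varrho}\pi,
\end{equation}
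then $\mathsf P=\Sine_\varrho$.
\end{lemma}

\begin{proof}
Consider the unit vector $\sum_{\mathsf x}\sqrt{\mathsf P(\mathsf x)}\,|\mathsf x\rangle$ in the fermionic Fock space over $\{1,\dots,N\}$. Average the corresponding state over the translations, and let $N\to\infty$ along a subsequence. We get a translation invariant state $\phi$ on the algebra of canonical anticommutation relations with generators $\mathsf a_l$, $l\in\Z$. Under $\phi$ the occupation numbers $\mathsf a_l^*\mathsf a_l$ have law $\mathsf P$. The operator $\mathsf a_{l+1}^*\mathsf a_l$ moves a particle by one site without any sign, so \eqref{eq:hop} gives $\phi(\mathsf a_1^*\mathsf a_0)\ge\sin(\pi\varrho)/\pi$.

By positivity and invariance, $\phi(\mathsf a_l^*\mathsf a_0)=\int_{-\pi}^\pi e^{il\theta}f(\theta)\frac{d\theta}{2\pi}$ for some $f$ with $0\le f\le1$ and mean $\varrho$. Under these constraints, $\int f(\theta)\cos\theta\frac{d\theta}{2\pi}\le\sin(\pi\varrho)/\pi$, with equality only for $f=\mathbf 1_{[-\pi\varrho,\pi\varrho]}$. So the two-point operator of $\phi$ is the sine projection. The cyclic vector of $\phi$ is then killed by the creation operators of the range of this projection, and by the annihilation operators of its kernel. Wick's formula follows, and $\mathsf P$ is determinantal with the sine kernel.
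\end{proof}

\subsection{The flux between configurations}
We return to Section \ref{sec:two}, and assume that $k/n\to\rho_0\in(0,1)$, $\nu_I\to\nu_1$ and $\nu_J\to\nu_2$. For $K\ne K'$, define the \emph{flux}
\[
\mathcal J(K,K')=\tau(e_Kue_{K'}u^*)=\tau\big(T(e_K)e_{K'}\big)\ge0 .
\]
It vanishes unless $K^y=(K')^{y'}$ for a pair $(y,y')$. This pair is unique, it satisfies $y\ne y'$, and $\mathcal J(K,K')=\tau(e_{K,y}ue_{K',y'}u^*)$. We view $\mathcal J$ as a measure on the quadruples $(K,K',y,y')$, and write $\mathcal J^+(K,y)$ and $\mathcal J^-(K',y)$ for two of its marginals.

By Theorem \ref{thm:lln} and Lemma \ref{lem:MK}, $\nu_K$ and $\nu_K^-$ converge in probability to $\nu^+=\nu_1\boxtimes\nu_2$ and to a measure $\nu^-$. Let $f^\pm$ be the densities of the absolutely continuous parts of $\nu^\pm$. For almost every $y$, the function $\Phi=\Phi_{\nu^+}$ has a finite nonzero radial limit at $\bar y$, with argument $\pi\varrho(y)$. Moreover $f^\pm\sin\pi\rho_0=\pm\operatorname{Im}\Phi^{\pm1}$ there. Therefore
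\begin{equation}\label{eq:ff}
\sin(\pi\rho_0)\sqrt{f^+f^-}=\sin\pi\varrho\qquad\text{almost everywhere.}
\end{equation}
In the next lemma $r^+_y=r_y$. The letter $\mathcal A$ denotes an arc of measure $\epsilon$ centred at $y_0$, whose endpoints are not atoms of $\nu^\pm$, and $o(\epsilon)$ refers to $\epsilon\to0$.

\begin{lemma}\label{lem:flux}
Assume that neither $\nu_1$ nor $\nu_2$ is a Dirac mass. For almost every $y_0$ with $0<\varrho(y_0)<1$, there are numbers $j^+>0$ and $j^-\ge0$ such that, for both signs,
\begin{gather}
\limsup_n\sum_{K}\sum_{y\in\mathcal A}\Big|\mathcal J^\pm(K,y)-\frac{j^\pm}{f^\pm(y_0)}\,\frac{\PP(K)r_y^\pm(K)}d\Big|=o(\epsilon),\label{eq:marg}\\
\lim_{\delta\to0}\liminf_n\mathcal J\big(y\in\mathcal A,\ |y-y'|>\delta\big)\ge\epsilon j^\pm-o(\epsilon).\label{eq:far}
\end{gather}
\end{lemma}

\begin{proof}
We start with the sign $+$. Let $\mathfrak m_n$ be the measure on $\T^2$ defined by $\mathfrak m_n(S\times S')=\tau(\mathbf 1_S(L)u\mathbf 1_{S'}(L)u^*)$. Off the diagonal, it is the image of $\mathcal J$ by $(y,y')$. By Proposition \ref{prop:free}, $\mathfrak m_n$ converges weakly to the measure $\mathfrak m$ defined in the same way from free unitaries with laws $\nu_1,\nu_2$. Both marginals of $\mathfrak m$ equal $\nu^+$. We use the notation of Section \ref{sec:freecomp}.

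\emph{The off-diagonal part of $\mathfrak m$.} The relation $uu^*=1$ reads $|\alpha+h_1|^2=|1+\omega_1\alpha|^2$. It gives $\|\alpha\|_2^2=(1-|h_1|^2)/(1-|\omega_1|^2)$, and similarly for $\beta$. The words in \eqref{eq:GG} are orthogonal, and summing the geometric series gives
\[
\frac{1-|w|^2}2\int\Big|\frac1{1-wy}-\frac1{1-wy'}\Big|^2d\mathfrak m=\frac{1-|w|^2}2\|G-\tilde G\|_2^2=\frac{|w|^2(1-|h_1|^2)(1-|h_2|^2)}{1-|\eta|^2}.
\]
This holds for small $w$, and then in the whole disc by real analyticity. The right side is at most $1-|h_2|^2$. By Fatou's theorem for $h_1$ and $h_2$, it has a radial limit $j(\zeta)$ as $w\to\bar\zeta$, for almost every $\zeta\in\T$. Take $w=s\bar\zeta$, integrate against $\chi(\zeta)d\zeta$ with $\chi$ continuous, and let $s\to1$. By the properties of the Poisson kernel, the left side tends to $\frac12\int(\chi(y)+\chi(y'))\mathbf 1_{y\ne y'}d\mathfrak m$. So both marginals of the off-diagonal part of $\mathfrak m$ equal $j(\zeta)d\zeta$. At a Lebesgue point $y_0$ of $j$, this proves \eqref{eq:far} with $j^+=j(y_0)$.

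The radial limit of $(1-|\eta|^2)/|1-\eta|^2$ is $f^+$. So the boundary values satisfy $|h_1h_2|<1$ almost everywhere on $\{f^+>0\}$. Suppose for instance that $|h_1|<1$. Then $|\omega_2|<1$. As $\nu_2$ is not a Dirac mass, $\eta_{\nu_2}(\omega)/\omega$ has modulus less than $1$ in the open disc, so $|h_2|<1$ as well. Thus $j^+>0$.

\emph{The conditional expectation of $u$.} Let $b(L)$ be the conditional expectation of $u$ given $L$, under $\tau_0$. The Poisson integral of the measure $b\,d\nu^+$ is $\tau_0(u(G+G^*-1))=gh_1+\overline{g\omega_1}$. Using $\eta=\omega_1h_1$, one checks that
\[
\Big(\frac{1-|\eta|^2}{|1-\eta|^2}\Big)^2-|gh_1+\overline{g\omega_1}|^2=\frac{(1-|h_1|^2)(1-|\omega_1|^2)}{|1-\eta|^2}.
\]
Taking radial limits, we get
\begin{equation}\label{eq:jb}
j=f^+(1-|b|^2)\qquad\text{almost everywhere on }\{f^+>0\}.
\end{equation}

\emph{The diagonal part of $u$.} Let $u_0=\sum_y\mathbf 1_{L=y}\,u\,\mathbf 1_{L=y}\in A_1$, $e=\mathbf 1_{\mathcal A}(L)$ and $b_0=b(y_0)$. Then
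\[
\|e(u_0-b_0)\|_2^2=\mathfrak m_n(y=y'\in\mathcal A)-2\Re\big(\bar b_0\tau(eu)\big)+|b_0|^2\tau(e).
\]
The diagonal is closed, so the first term has upper limit at most $\nu^+(\mathcal A)-\int_{\mathcal A}j$. Moreover $\tau(eu)\to\int_{\mathcal A}b\,d\nu^+$ and $\tau(e)\to\nu^+(\mathcal A)$. By the Lebesgue differentiation theorem and \eqref{eq:jb}, $\limsup_n\|e(u_0-b_0)\|_2^2=o(\epsilon)$ for almost every $y_0$ with $f^+(y_0)>0$. Now
\[
\mathcal J^+(K,y)=\tau\big(e_{K,y}(1-u_0u_0^*)\big),\qquad\tau(e_{K,y})=\PP(K)r_y(K)/d .
\]
So the sum in \eqref{eq:marg} is at most $\|e(u_0u_0^*-|b_0|^2)\|_1\le2\|e(u_0-b_0)\|_2\|e\|_2$, whose upper limit is $o(\epsilon)$.

\emph{The sign $-$.} The dual object $V^*$ has the same dimension, twist and Hecke relation as $V$. Tensoring with $V^*$ moves a particle from $qy$ to $y$, with weight $r_y^-/d$. By the formula for the twists, the double braiding has eigenvalue $a^{-2}\bar y$ on this summand. Let $T^-$ be the operator $T$ built from $V^*$. By Lemma \ref{lem:MK} and the proof of Lemma \ref{lem:gap}, it acts on $A_Z$ by $\overline{\hat\nu_Z(1)}$. Thus $T^-$ is the adjoint of $T$. Lemma \ref{lem:gap}, Proposition \ref{prop:free} and the arguments above therefore hold with $V^*$ in place of $V$. The corresponding flux from $K'$ to $K$ is $\tau(T^-(e_{K'})e_K)=\mathcal J(K,K')$. It is carried by the backward moves at $y$ in $K'$ and at $y'$ in $K$, with the same pair $(y,y')$ as before. This gives \eqref{eq:marg} and \eqref{eq:far} for the sign $-$.
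\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
We first reduce to two factors. By \eqref{eq:nondeg}, the factors can be split into two groups in which $\sum\kappa(I_j)$ is bounded below. Along a subsequence, the free convolutions of the two groups converge to measures $\nu_1,\nu_2$. These are not Dirac masses, since their first moments have modulus less than $1$. Draw $I$ and $J$ independently from the two partial products. By Theorem \ref{thm:lln}, $\nu_I\to\nu_1$ and $\nu_J\to\nu_2$ almost surely. After conditioning on $I$ and $J$, we are in the setting of Lemma \ref{lem:flux}.

Fix a Lebesgue point $y_0$ of $\varrho$. Let $\mathsf P_{n,\epsilon}$ be the law of $K[y]$, with $y$ uniform in $\mathcal A\cap\UU_n$. Let $\mathsf P$ be any limit point of $\mathsf P_{n,\epsilon}$ as $n\to\infty$ and then $\epsilon\to0$. It is translation invariant with density $\varrho(y_0)$. We claim that $\mathsf P=\Sine_{\varrho(y_0)}$ for almost every $y_0$. This is clear if $\varrho(y_0)\in\{0,1\}$, so we assume that Lemma \ref{lem:flux} applies at $y_0$.

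Fix $S$, a function $c:\mathcal X_S\to(0,\infty)$ and $\delta>0$. Consider $(K,K',y,y')$ in the support of $\mathcal J$, with $|y-y'|>\delta$. For large $n$, if $K[y]$ has the pattern $\mathsf x$ on $S$, then $K'[y]$ has the pattern $\mathsf x^+$. By the product formula for $D$,
\[
r_y^+(K)\,r_y^-(K')=\frac{|y-y'|^2}{|qy-y'|\,|y-qy'|}=1+o(1).
\]
Since $\min(s,2)+\min(1/s,2)\ge2$ for all $s>0$, it follows that
\[
2-o(1)\le\min\Big(\frac{c(\mathsf x)}{r_y^+(K)},2\Big)+\min\Big(\frac1{c(\mathsf x)\,r_y^-(K')},2\Big).
\]
The first term is a bounded function of $(K,y)$, and the second one is a bounded function of $(K',y)$. We integrate against $\mathcal J$ over $\{y\in\mathcal A,\,|y-y'|>\delta\}$, using \eqref{eq:far} on the left and \eqref{eq:marg} on the right. We then divide by $\epsilon$ and let $n\to\infty$, $\delta\to0$ and $\epsilon\to0$. As $n/d\to\pi/\sin\pi\rho_0$, we obtain
\[
2\max(j^+,j^-)\le\frac\pi{\sin\pi\rho_0}\sum_{\mathsf x\in\mathcal X_S}\Big(\frac{j^+}{f^+(y_0)}\,c(\mathsf x)\mathsf P(\mathsf x)+\frac{j^-}{f^-(y_0)}\,\frac{\mathsf P(\mathsf x^+)}{c(\mathsf x)}\Big).
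\]
Take the infimum over $c$. Since $j^+>0$, the identity \eqref{eq:ff} turns the result into \eqref{eq:hop}. The claim follows from Lemma \ref{lem:sine}.

Any weak limit of the measures $\frac1n\sum_y\EE Q(K[y])\,\delta_y$ has a bounded density. By the claim and the Lebesgue differentiation theorem, this density is $\Sine_{\varrho(y)}(Q)$. This proves the theorem in expectation, for all $\chi$ and $Q$.

For the convergence in probability, let $Q_l$ be the average of $l$ consecutive translates of $Q$. Replacing $Q$ by $Q_l$ changes the sum in the theorem by $o(1)$. For continuous $\chi_1$, the convergence in expectation gives
\[
\EE\,\frac1n\sum_y|Q_l(K[y])-\chi_1(y)|^2\longrightarrow\int\Sine_{\varrho(y)}\big(|Q_l-\chi_1(y)|^2\big)dy .
\]
The sine processes are ergodic. So the right side is arbitrarily small when $l$ is large and $\chi_1$ is close in $L^2$ to $y\mapsto\Sine_{\varrho(y)}(Q)$. This ends the proof. \qed

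\subsection{Proof of Corollary \ref{cor:GW}}
By \eqref{eq:law}, $N^J/\prod_jD(I_j)=\PP(K=J)/D(J)$. Since $J\subset\UU_n$, the pairs of particles at distance less than $\delta$ contribute $O(\delta\log(1/\delta))$ to $k^{-2}\log|\Delta(J)|$. Hence $\mu_J\to\mu'$ implies
\[
k^{-2}\log D(J)\to\mathcal E(\mu')-\mathcal E(M_{\rho_0}(\delta_1)).
\]
This gives the inequality. If $\mu'\ne\mu_\infty$, Theorem \ref{thm:lln} gives $\PP(K=J)\le Ce^{-k^2/C}$ for some $C$, so the inequality is strict. Finally, $B_{k,n}$ has at most $2^n$ elements. With probability at least $1-2^{-n}$, the value taken by $K$ therefore has probability at least $4^{-n}=e^{-o(k^2)}$. As $\mu_K\to\mu_\infty$ in probability, the last assertion follows. \qed

\end{document}
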